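\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=.95in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\GMA}[1]{\mathsf{B}_{#1}}
\newcommand{\UU}[1]{U^{(#1)}}
\newcommand{\CC}[1]{C^{(#1)}}
\newcommand{\term}[1]{\textbf{\textsf{#1}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Open Problem}
\newtheorem{mainthm}{Theorem}
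\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Koszulness of Graded M\"obius Algebras is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
LaClair, Mastroeni, McCullough, and Peeva showed that the graded M\"obius algebra of a graphic matroid is Koszul exactly when the graph is strongly chordal, and they asked what happens for arbitrary matroids. We prove that, in characteristic zero, no algorithm decides whether the graded M\"obius algebra of a matroid is Koszul, even for representable matroids of rank four. The proof rests on a spectral criterion for the Koszul property, which shows that complements of subspace arrangements over large finite fields have Koszul graded M\"obius algebras. As a consequence, the first nonlinear syzygy of the residue field can appear later than any computable function of the size of the matroid.
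\end{abstract}

\maketitle

\section{Introduction}

\noindent Throughout, $\kk$ is a field of characteristic zero. A standard graded $\kk$-algebra $A$ is \term{Koszul} if $\Tor^A_i(\kk,\kk)$ is concentrated in degree $i$ for every $i$; see \cite{Priddy, PP}. This is an infinite list of conditions, and examples of Roos \cite{Roos} show that no fixed finite part of the list implies the rest. For algebras built from combinatorial objects, one hopes to replace the list by a finite condition on the object.

We consider this problem for the \term{graded M\"obius algebra} $\GMA{M}$ of a simple matroid $M$. It has a basis element $y_F$ of degree $\rk F$ for each flat $F$, and
\[ y_Fy_G = \begin{cases} y_{F \vee G} & \text{if } \rk(F \vee G) = \rk F + \rk G, \\ 0 & \text{otherwise.} \end{cases} \]
These algebras are central to the proof of the Top-Heavy Conjecture \cite{HW, BHMPW}. Chow rings and augmented Chow rings of matroids are always Koszul \cite{MM}, but graded M\"obius algebras need not be \cite{FMSV}.

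LaClair, Mastroeni, McCullough, and Peeva \cite{LMMP} posed the problem of determining when $\GMA{M}$ is Koszul. They showed that this always holds in rank at most two, and that for the cycle matroid of a graph it holds if and only if the graph is strongly chordal. They also characterized the matroids for which the standard presentation has a quadratic Gr\"obner basis, and noted that the affine plane over $\FF_3$ gives a Koszul algebra without one. Since then, the defining ideals have been studied in \cite{Fouli}. For the closely related Orlik--Solomon algebras, the long-standing candidate for a characterization, supersolvability, has been ruled out \cite{LLM}.

Our main theorem says that the characterization for graphs has no effective extension to matroids.

\begin{mainthm} \label{thm:A}
Fix $r \geq 4$. There is no algorithm that, given a simple matroid $M$ of rank $r$ represented over a finite field, decides whether $\GMA{M}$ is Koszul.
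\end{mainthm}

Undecidable questions about finitely presented graded algebras go back to Anick \cite{Anick}, whose constructions depend on the freedom to choose the relations. A matroid leaves little such freedom: no product of two distinct points is zero, and all pairs of points on a line have the same product. We deal with the first restriction by adding a great many points to the matroid. This requires a new supply of Koszul algebras.

\begin{mainthm} \label{thm:B}
There is a computable function $q_0(r,t)$ with the following property. Let $q \geq q_0(r,t)$ be a prime power, let $Z_1, \dots, Z_t$ be proper subspaces of $\FF_q^r$, and let $W$ be the matroid of all points of $\PP^{r-1}(\FF_q)$ that lie in no $Z_i$. Then $\GMA{W}$ is Koszul.
\end{mainthm}

For instance, this applies to the affine geometries of any fixed rank over all large finite fields. The proof uses neither Gr\"obner bases nor Koszul filtrations. It bounds the Laplacian of a bar complex from below, following Garland's method \cite{Garland} in its formulation through angles between subspaces \cite{DJ, Kassabov}.

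Section \ref{sec:background} collects the facts that we need. In Section \ref{sec:dense} we prove Theorem \ref{thm:B}, and we deduce that any quotient of the graded M\"obius algebra of a representable matroid by a set of flats of rank at least two can be traded for a graded M\"obius algebra without changing whether it is Koszul (Theorem \ref{thm:completion}). Section \ref{sec:rewriting} encodes an undecidable rewriting problem as a system of linear equations and as a configuration of points in $\PP^3$. In Section \ref{sec:proof} we show that the algebra of this configuration is Koszul exactly when the equations have no nonzero solution. Our use of trivial extensions and of a product of two free algebras is in the tradition of L\"ofwall and Roos \cite{LR}. The last section contains consequences for free resolutions and some open problems.

\section{Background} \label{sec:background}

\subsection{Matroids and Order Ideals}

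We follow \cite{Oxley} for matroids, and we identify a set of points in a projective space with its matroid. Flats of rank one and two are \term{points} and \term{lines}. An \term{order ideal} of a simple matroid $X$ is a family $\cF$ of flats that contains all points and is closed under passing to smaller flats. We set
\[ \GMA{\cF} = \GMA{X}/(y_F \mid F \notin \cF). \]
This algebra has the basis $\{y_F \mid F \in \cF\}$.

\subsection{Free Resolutions}

Let $A$ be a commutative standard graded algebra with maximal ideal $A_+$. The reduced bar complex $\bigoplus_i A_+^{\otimes i}$ computes $\Tor^A(\kk,\kk)$. A graded module $N$ generated in degree zero is \term{linear} if $\Tor_i^A(N,\kk)$ is concentrated in degree $i$ for all $i$. We use the following standard facts.
\begin{enumerate}[label = (K\arabic*)]
\item \label{K:monomial} An algebra defined by quadratic monomials is Koszul \cite{Froberg}.
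\item \label{K:regular} If $A$ is Koszul and $h \in A_1$ is a nonzerodivisor, then $A/(h)$ is Koszul \cite{BF}.
\item \label{K:trivial} If $A$ is Koszul and $N$ is linear, then the trivial extension $A \ltimes N(-1)$ is Koszul \cite{Gulliksen}.
\item \label{K:retract} An algebra retract of a Koszul algebra $A$ is a linear $A$-module \cite{Herzog}.
\end{enumerate}

A \term{weight} on $A = \GMA{\cF}$ is a function $w \colon \cF \to \mathbb{Z}_{\geq 0}$ such that $w(F \vee G) \geq w(F) + w(G)$ whenever $y_Fy_G \neq 0$. Replacing by zero the products for which this inequality is strict gives the associated graded algebra $\gr_w A$. Total weight filters the bar complex of $A$, and the associated graded complex is the bar complex of $\gr_w A$. Hence $A$ is Koszul whenever $\gr_w A$ is.

\subsection{Quadratic Duals}

Let $U$ be the quadratic dual of $A$, that is, the tensor algebra $T(A_1^*)$ modulo the image of $A_2^*$. For a graded $A$-module $N$, the \term{Koszul complex} is
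\[ \cdots \to U \otimes N_2^* \to U \otimes N_1^* \to U \otimes N_0^*, \qquad u \otimes \varphi \mapsto \sum_x ux \otimes \varphi(y_x \cdot -), \]
where $\{y_x\}$ and $\{x\}$ are dual bases of $A_1$ and $A_1^*$. When $A$ is Koszul, the homology of this complex at $U_i \otimes N_j^*$ is dual to $\Tor_i^A(N,\kk)_{i+j}$; see \cite[Chapter 2, Section 3]{PP}. Thus:
\begin{enumerate}[label = (K\arabic*), start = 5]
\item \label{K:complex} If $A$ is Koszul, then $N$ is linear if and only if its Koszul complex is exact at $U \otimes N_j^*$ for all $j > 0$. In particular, this exactness holds for $N = A$.
\end{enumerate}

For a set $B$ of points, write
\[ s_B = \sum_{x \in B} x, \qquad r_B = \sum_{\{x,x'\} \subseteq B,\ x \neq x'} [x,x'], \qquad \text{where } [x,x'] = xx' + x'x. \]
The quadratic dual of $\GMA{\cF}$ is generated by the points, with one relation $r_L$ for each line $L \in \cF$. In the Koszul complex of $\GMA{\cF}$, the element $1 \otimes y_F^*$ maps to $\sum_G s_{F \smallsetminus G} \otimes y_G^*$, summed over the flats $G$ covered by $F$.

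The quadratic dual of a commutative algebra is the enveloping algebra of a Lie superalgebra with odd generators. By the Poincar\'e--Birkhoff--Witt theorem, it is a free module over the enveloping algebra of any Lie subalgebra.

We say that $U$ is a \term{graph algebra} if each defining relation has the form $[x,x']$ for two distinct generators, which we then call adjacent. The words in the generators, taken up to interchanging consecutive adjacent letters, form a basis of $U$ up to sign. Multiplication by a generator is injective, and pairwise nonadjacent generators form a basis of the left ideal that they generate.

\section{Angles and Dense Matroids} \label{sec:dense}

\subsection{A Spectral Criterion}

Let $M$ be a simple matroid, and let $\Omega$ be a finite set with a surjection onto the set of flats of rank at most one. The \term{span} of a tuple of elements of $\Omega$ is the join of their images. Give $\RR^{\Omega^n}$ the standard inner product. For an interval $I \subseteq [1,n]$, let $P_I$ be the orthogonal projection onto the functions that depend on the coordinates in $I$ only through their span. Projections for disjoint intervals commute, and $P_IP_J = P_JP_I = P_J$ when $I \subseteq J$. For $m \geq 1$, put
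\[ \delta_m = \bigl\| P_{[1,m+1]}P_{[2,m+2]} - P_{[1,m+2]} \bigr\|, \]
the operator norm being taken on $\RR^{\Omega^{m+2}}$.

\begin{prop} \label{prop:angles}
If $\sum_{m \geq 1} m\delta_m < 1/2$, then $\GMA{M}$ is Koszul.
\end{prop}

\begin{proof}
Put $\epsilon = \sum_m m\delta_m$. We first show that any three consecutive nonempty intervals $I_1, I_2, I_3$ satisfy
\begin{equation} \label{eq:three}
\| P_{I_1 \cup I_2}P_{I_2 \cup I_3} - P_{I_1 \cup I_2 \cup I_3} \| \leq \epsilon.
\end{equation}
This is a telescoping argument of the kind used for spin chains \cite{Nachtergaele}. Let $P_{a,b}$ be the projection for $I_2$ extended by $a$ places to the left and $b$ places to the right. For $a \leq a' \leq a''$ and $b \leq b'$, we have
\[ P_{a'',b}P_{a,b'} - P_{a'',b'} = P_{a'',b}\bigl(P_{a',b}P_{a,b'} - P_{a',b'}\bigr) + \bigl(P_{a'',b}P_{a',b'} - P_{a'',b'}\bigr). \]
So $\|P_{a',b}P_{a,b'} - P_{a',b'}\|$ is subadditive in the interval $[a,a']$ and, by taking adjoints, in $[b,b']$. It equals $\delta_{|I_2|+a+b}$ when $a' = a+1$ and $b' = b+1$. At most $m$ pairs $(a,b)$ have $|I_2|+a+b = m$, and \eqref{eq:three} follows.

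We may assume that $\kk = \RR$. Let $R$ be the standard graded algebra whose degree $n$ part has a basis of symbols $(F,n)$, one for each flat $F$ of rank at most $n$, with product $(F,n)(G,n') = (F \vee G, n+n')$. The element $h = (\varnothing,1)$ is a nonzerodivisor and $R/(h) \cong \GMA{M}$. By \ref{K:regular}, it is enough to prove that $R$ is Koszul.

Fix $n$. A subset $\alpha \subseteq [1,n-1]$ divides $[1,n]$ into intervals, with $i$ and $i+1$ in the same interval exactly when $i \in \alpha$. Let $P_\alpha$ be the product of the projections for these intervals, and let $H_\alpha$ be its image. If the intervals have lengths $n_1, \dots, n_j$, then $H_\alpha = (R_{n_1} \otimes \cdots \otimes R_{n_j})^*$ and $j = n - |\alpha|$. After changing the signs of some summands, the dual of the bar complex of $R$ in degree $n$ is therefore $\bigoplus_\alpha H_\alpha$, with differential $\partial$ given by the inclusions $H_\alpha \subseteq H_{\alpha \smallsetminus i}$ and the signs of the simplicial boundary map. The adjoint $\partial^*$ is given by the projections $P_{\alpha \cup i}$. We must prove exactness at $\bigoplus_{|\alpha| = k} H_\alpha$ for each $k \geq 1$.

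Let $f = (f_\alpha)$ belong to this space. Then
\[ \|\partial f\|^2 + \|\partial^* f\|^2 = k\|f\|^2 + \sum_{\alpha}\sum_{i \notin \alpha} \|P_{\alpha \cup i}f_\alpha\|^2 + \sum_{(\alpha,\beta)} \pm \bigl\langle f_\alpha - P_{\alpha \cup \beta}f_\alpha,\, f_\beta \bigr\rangle, \]
where the last sum runs over ordered pairs with $|\alpha \cap \beta| = k-1$. In such a pair, each of $\alpha$ and $\beta$ is obtained by merging two neighboring intervals of $\alpha \cap \beta$. If the two mergers involve four different intervals, the corresponding projections commute and the term is zero. Otherwise they involve three consecutive intervals, and the term has absolute value at most $\epsilon\|f_\alpha\|\|f_\beta\|$ by \eqref{eq:three}.

In the second case, $\beta$ is obtained from $\alpha$ by replacing some $i \in \alpha$ with the nearest non-element of $\alpha$ on its left or on its right. So each $\alpha$ has at most $2k$ such partners, and
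\[ \|\partial f\|^2 + \|\partial^* f\|^2 \geq k(1 - 2\epsilon)\|f\|^2. \]
Thus a cycle orthogonal to all boundaries is zero, which proves exactness.
\end{proof}

\subsection{Complements of Subspace Arrangements}

\begin{proof}[Proof of Theorem \ref{thm:B}]
All implied constants below are computable from $r$ and $t$. Assume that $t \geq 1$ and $q \geq 2t+2$. Let $\Omega$ consist of the zero vector and the vectors of $\FF_q^r$ that lie in no $Z_i$. Call a subspace \term{open} if it is zero or is contained in no $Z_i$. An open subspace $H$ of dimension $h$ satisfies
\[ n(H) := |H \cap \Omega| \geq q^h(1 - t/q). \]
Hence it is spanned by $H \cap \Omega$, and the open subspaces correspond to the flats of $W$. At most $t$ hyperplanes of an open subspace fail to be open.

Let $\pi_m(H)$ be the number of tuples in $\Omega^m$ that span $H$. For $h \geq 1$, at most $2q^{(h-1)(m+1)}$ tuples lie in a hyperplane of $H$, while $n(H) \geq q^h/2$. Therefore
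\begin{equation} \label{eq:span}
\pi_m(H) = n(H)^m\bigl(1 - O((2/q)^{m-h+1})\bigr) \qquad \text{for all } m \geq h.
\end{equation}

We now estimate $\delta_m$. The three projections in its definition preserve the functions supported on the tuples with a given span. So we fix an open subspace $F$ of dimension $s \leq m+2$ and consider only the tuples $(a,v_1,\dots,v_m,c)$ that span $F$. Set
\[ G = \langle v_1, \dots, v_m \rangle, \qquad \sx = (\langle a \rangle + G,\, c), \qquad \sy = (a,\, G + \langle c \rangle). \]
We identify a value of $\sx$ or $\sy$ with the set of tuples on which it is attained. For a set $\cE$ of tuples, the matrix
\[ T_\cE(\sx,\sy) = \frac{|\cE \cap \sx \cap \sy|}{\sqrt{|\sx|\,|\sy|}} \]
represents $P_{[1,m+1]}\mathbf{1}_\cE P_{[2,m+2]}$ in orthonormal bases. Write $T$ for this matrix when $\cE$ contains every tuple. Since $P_{[1,m+2]}$ projects onto the constants, the contribution of $F$ to $\delta_m$ is the second singular value of $T$. This is at most the distance from $T$ to any matrix of rank one. Moreover,
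\begin{equation} \label{eq:discard}
\|T_\cE\|^2 \leq \|P_{[1,m+1]}\mathbf{1}_\cE\|^2 = \max_\sx \Pr(\cE \mid \sx),
\end{equation}
and likewise for $\sy$. So we may discard an event whose conditional probabilities are at most $\theta$ at the cost of an error $\sqrt{\theta}$. If $\sx = (H,c)$ with $h = \dim H \leq m$, then \eqref{eq:span} gives
\begin{equation} \label{eq:conditional}
\Pr(G \neq H \mid \sx) = 1 - \frac{n(H)\pi_m(H)}{\pi_{m+1}(H)} = O((2/q)^{m-h+1}),
\end{equation}
and the symmetric statement holds for $\sy$.

{\sc Case (1):} $m \geq s$. By \eqref{eq:conditional}, discarding the events $a \notin G$ and $c \notin G$ costs $O((2/q)^{(m-s+1)/2})$. What remains is the event $G = F$. Its matrix has the constant entry $\pi_m(F)/\pi_{m+1}(F)$ in the rows $(F,c)$ and columns $(a,F)$ and is zero elsewhere, so it has rank one.

{\sc Case (2):} $m = s-1$. If $\dim G < m$, then $\langle a \rangle + G$ has dimension $m$, so this event has probability $O(1/q)$ given $\sx$ by \eqref{eq:conditional}. Now let $G$ be a hyperplane of $F$. The event $a = 0$ has probability at most $1/n(G) = O(1/q)$ given $\sx$. The event $0 \neq a \in G$ has probability $O(1/q)$ given $\sy = (a,F)$. Indeed, $O(q^{m-1})$ hyperplanes contain $a$, and they account for $O(q^{m-1}q^{m^2}q^{m+1})$ of the $q^{(m+1)^2}(1+O(1/q))$ tuples in $\sy$.

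Discard these events and their counterparts for $c$, at a cost of $O(q^{-1/2})$. The remaining matrix is supported on the rows $(F,c)$ and columns $(a,F)$ with $a,c \neq 0$, where its entries are
\[ \frac{1}{\pi_{m+1}(F)} \sum_{G \not\ni a,c} \pi_m(G) = q^{-m-1}(1 + O(1/q)). \]
Here the sum is over open hyperplanes of $F$. There are at most $q^{m+1}$ such rows and columns, so this matrix is within $O(1/q)$ of a matrix of rank one.

{\sc Case (3):} $m = s-2$. The rows are pairs $(H,c)$ and the columns are pairs $(a,H')$, where $H \not\ni c$ and $H' \not\ni a$ are open hyperplanes of $F$. The entry of $T$ is $q^{-2m-1}(1+O(1/q))$ if $a \in H$, $c \in H'$, and $H \cap H'$ is open, and it is zero otherwise.

Let $N$ be the incidence matrix between all hyperplanes and all nonzero vectors of $F$, and let $T'$ have entries $q^{-2m-1}N(H,a)N(H',c)$. The row and column sums of $T'$ are $O(1)$. In a given row $(H,c)$ of $T$, at most $t$ hyperplanes $H' \ni c$ have $H \cap H'$ not open, and they contribute $O(1/q)$ to the row sum of $T'$. The same holds for columns. So the difference between $T$ and the corresponding submatrix of $T'$ has absolute row and column sums $O(1/q)$, and hence norm $O(1/q)$. With $J$ denoting the all-ones matrix,
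\[ NN^{\mathsf T} = (q^{m+1} - q^m)I + (q^m - 1)J. \]
Thus $N$ has one singular value $O(q^{(2m+1)/2})$, and the others are at most $q^{(m+1)/2}$. The second singular value of $T' = q^{-2m-1}N \otimes N^{\mathsf T}$, and so that of any submatrix, is $O(q^{-m/2})$.

The three cases give $\delta_m = O((2/q)^{\max(1,\,m-r+1)/2})$. Hence $\sum_m m\delta_m = O(q^{-1/2})$, and Proposition \ref{prop:angles} applies once $q$ exceeds a computable bound.
\end{proof}

\subsection{Completing an Order Ideal}

From now on we take $q_0(r,t) \geq 2t+2$, as in the proof above.

\begin{thm} \label{thm:completion}
Let $\cF$ be an order ideal of a set $X \subseteq \PP^{r-1}(\FF_q)$. Suppose that the members of $\cF$ have rank less than $r$ and that $q \geq q_0(r,|\cF|)$. Let $W$ be the set of points lying in the span of no member of $\cF$, and let $M = X \sqcup W$. Then $M$ has rank $r$, and $\GMA{M}$ is Koszul if and only if $\GMA{\cF}$ is Koszul.
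\end{thm}

\begin{proof}
Take the spans of the members of $\cF$ as the subspaces $Z_i$. An open subspace is spanned by points of $W$, so $M$ has rank $r$. A subspace of some $Z_i$ meets $M$ in a member of $\cF$. Thus the flats of $M$ are the members of $\cF$ together with one flat for each nonzero open subspace.

Give the former weight $0$, and give each of the latter a weight equal to its rank. A nonzero product of a flat of each kind, both nonempty, has weight strictly larger than the sum of the two weights. So does a nonzero product of two members of $\cF$ whose join is not in $\cF$. Therefore $\gr_w \GMA{M}$ is the fiber product $\GMA{\cF} \times_\kk \GMA{W}$.

In positive degrees, the bar complex of this fiber product is a direct sum of tensor products whose factors alternate between the positive-degree parts of the bar complexes of $\GMA{\cF}$ and $\GMA{W}$. The algebra $\GMA{W}$ is Koszul by Theorem \ref{thm:B}. So if $\GMA{\cF}$ is Koszul, then so are $\gr_w \GMA{M}$ and $\GMA{M}$.

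Conversely, suppose that $\Tor_i^{\GMA{\cF}}(\kk,\kk)_j \neq 0$ with $i < j$, and take $j$ minimal. Let $D$ be the subcomplex of positive weight in the degree $j$ part of the bar complex of $\GMA{M}$. The quotient by $D$ is the degree $j$ part of the bar complex of $\GMA{\cF}$. Each tensor product occurring in $\gr_w D$ has a factor from $\GMA{W}$, so its factors from $\GMA{\cF}$ have degrees less than $j$. By minimality, $D$ has homology only in homological degree $j$. Hence $H_{i-1}(D) = 0$, and $\Tor_i^{\GMA{M}}(\kk,\kk)_j$ surjects onto $\Tor_i^{\GMA{\cF}}(\kk,\kk)_j$. So $\GMA{M}$ is not Koszul.
\end{proof}

\section{Rewriting Systems and Point Configurations} \label{sec:rewriting}

\subsection{Traps}

\begin{defn}
A \term{rewriting system} $\cS$ consists of a finite alphabet $\Sigma$, a finite set of \term{states}, a set of \term{rules} $a\sigma \leftrightarrow \tau b$, and a set of \term{forbidden pairs} of the form $a\sigma$ or $\sigma b$. Here $a,b \in \Sigma$, and $\sigma,\tau$ are states.

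A \term{position} is a word $u\sigma v$, where $u,v \in \Sigma^*$ and $\sigma$ is a state. It is \term{bad} if $u$ or $v$ is empty or if it contains a forbidden pair. The relations $ua\sigma v \sim u\tau bv$ given by the rules generate an equivalence relation on positions. A \term{trap} is an equivalence class with no bad position.
\end{defn}

Rules preserve length, so every trap is finite.

\begin{prop} \label{prop:traps}
No algorithm decides whether a rewriting system has a trap.
\end{prop}

\begin{proof}
Let $\Gamma = \Gamma_1 \sqcup \Gamma_2$ be a union of two finite alphabets, each with at least two letters. Call two words over $\Gamma$ similar if they are related by interchanges $ab \leftrightarrow ba$ with $a \in \Gamma_1$ and $b \in \Gamma_2$. It is undecidable whether a rational subset of $\Gamma_1^* \times \Gamma_2^*$ is the whole monoid \cite{FR}, \cite[Theorem III.8.4]{Berstel}. Equivalently, given a deterministic finite automaton over $\Gamma$, it is undecidable whether some similarity class contains no accepted word. We simulate the automaton by symmetric rules, in the manner of Post \cite{Post}.

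Let $\iota$ be its initial state, and write $\sigma \cdot x$ for its transitions. Take $\Sigma = \Gamma \sqcup \{\#\}$. To the states of the automaton, add states $\circ$, $\vdash$, $\dashv$, $[x]$, and $[ab]$. Here and below, $x,y \in \Gamma$, $a \in \Gamma_1$, $b \in \Gamma_2$, and $\sigma$ is a state of the automaton. The rules are
\begin{gather*}
x{\circ} \leftrightarrow {\circ}x, \qquad x{\circ} \leftrightarrow [x]\#, \qquad a[b] \leftrightarrow [ab]\#, \qquad b[a] \leftrightarrow [ab]\#, \qquad x(\sigma \cdot x) \leftrightarrow \sigma x, \\
\#{\circ} \leftrightarrow {\vdash}\#, \qquad \#\iota \leftrightarrow {\vdash}\#, \qquad \#{\dashv} \leftrightarrow {\circ}\#, \qquad \#{\dashv} \leftrightarrow \sigma\# \ \ \text{for $\sigma$ not accepting}.
\end{gather*}
The forbidden pairs are $[x]y$, $[ab]y$, ${\vdash}y$, $y{\dashv}$, and $\sigma\#$ for $\sigma$ accepting.

Suppose that a similarity class $\cW$ contains no accepted word. Consider the positions
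\begin{align*}
&\#\#u{\circ}v\#\# \quad (uv \in \cW), && \#\#u\sigma v\#\# \quad (uv \in \cW,\ \sigma \cdot v \text{ not accepting}), \\
&\#\#u[x]\#v\#\# \quad (uxv \in \cW), && \#\#u[ab]\#\#v\#\# \quad (uabv \in \cW), \\
&\#{\vdash}\#w\#\# \quad (w \in \cW), && \#\#w\#{\dashv}\# \quad (w \in \cW).
\end{align*}
None of them is bad, and every rule, applied in either direction, takes a position in this list to another one. So there is a trap.

Conversely, consider a trap. In any of its positions, a state $[x]$, $[ab]$, or $\vdash$ is followed by $\#$, and a state $\dashv$ is preceded by $\#$. A state of the automaton can be moved to the right until it meets a $\#$, and it is then not accepting. In each case the rules lead to a position with state $\circ$. This state moves freely through letters of $\Gamma$ and must meet a $\#$ on each side. So the trap contains a position $u\#{\circ}w\#v$ with $w \in \Gamma^*$.

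Since $ab{\circ} \sim [ab]\#\# \sim ba{\circ}$, the trap contains $u\#{\circ}w'\#v$ for every $w'$ similar to $w$. It then contains $u\#\iota w'\#v$ and $u\#w'(\iota \cdot w')\#v$. Hence no such $w'$ is accepted.
\end{proof}

\subsection{The Configuration of a Rewriting System}

Fix a rewriting system $\cS$. We refer to its states and its rules together as \term{variables}. Let $X$ be the set consisting of:
\begin{itemize}
\item \term{letters}: two \term{tape letters} $a_L$ and $a_R$ for each $a \in \Sigma$, and a letter $c_\rho$ for each rule $\rho$;
\item \term{pins}: $z_\sigma^L$ and $z_\sigma^R$ for each state $\sigma$, and $z_\rho^1, \dots, z_\rho^5$ for each rule $\rho$;
\item three \term{hubs} $p_0, p_L, p_R$, and two further elements $d$ and $e$.
\end{itemize}
Each pin $z$ has a variable $\nu(z)$ and a collection of disjoint sets of letters, called its \term{blocks}. They are listed below. In the first two rows $\sigma$ is any state, and in the others $\rho$ is the rule $a\sigma \leftrightarrow \tau b$.
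\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l}
z & \nu(z) & \text{blocks of } z \\ \hline
z_\sigma^L & \sigma & \{x_L\} \text{ for each $x$ with $x\sigma$ not forbidden} \\
z_\sigma^R & \sigma & \{x_R\} \text{ for each $x$ with $\sigma x$ not forbidden} \\ \hline
z_\rho^1 & \sigma & \{a_L,c_\rho\}, \text{ and } \{x_L\} \text{ for each } x \neq a \\
z_\rho^2 & \rho & \text{none} \\
z_\rho^3 & \rho & \{b_R,c_\rho\}, \text{ and } \{x_R\} \text{ for each } x \neq b \\
z_\rho^4 & \tau & \text{none} \\
z_\rho^5 & \rho & \{c_\rho\}
\end{array}
\]
The hubs also have blocks. The blocks of $p_0$ are the fibers of $\nu$. With $x$, $\rho$, and $\sigma$ ranging over $\Sigma$, the rules, and the states, the blocks of the other two hubs are
\begin{align*}
p_L &: \quad \{x_L\},\ \{c_\rho\},\ \{z_\rho^1,z_\rho^2\},\ \{z_\rho^3\},\ \{z_\rho^4\},\ \{z_\sigma^R\}, \\
p_R &: \quad \{x_R\},\ \{c_\rho\},\ \{z_\rho^3,z_\rho^4\},\ \{z_\rho^1\},\ \{z_\rho^2\},\ \{z_\sigma^L\}.
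\end{align*}

The intended lines are $\ell = \{d,p_0,p_L,p_R\}$ and the sets
\begin{enumerate}[label = (L\arabic*)]
\item \label{L1} $\{a_L,b_R\}$ for $a,b \in \Sigma$,
\item \label{L2} $z \cup B$ for a block $B$ of a pin $z$,
\item \label{L3} $p \cup B$ for a block $B$ of a hub $p$.
\end{enumerate}
Let $\cF'$ consist of $\varnothing$, the letters, the pins, and the sets \ref{L1} and \ref{L2}. Let $\cF''$ be obtained from $\cF'$ by adding the hubs and the sets \ref{L3}. Finally, put
\[ \cF = \cF'' \cup \{\ell\} \cup \{F \cup d \mid F \in \cF'\} \cup \{F \cup e \mid F \in \cF''\}. \]

\begin{lemma} \label{lem:realize}
One can compute an embedding $X \subseteq \PP^3(\QQ)$ for which $\cF$ is an order ideal of flats and the intended lines have rank two.
\end{lemma}

\begin{proof}
Fix a plane $\Pi$, a line $\lambda \subseteq \Pi$, and three points $p_0,p_L,p_R \in \lambda$. Choose affine coordinates $(\xi,\eta)$ on $\Pi \smallsetminus \lambda$ so that the lines through these points are the level sets of $\xi$, $\eta$, and $\xi + \eta$, respectively. Let the tape letters be general points of $\PP^3$. For each state $\sigma$, choose a general number $\mu_\sigma$, and let $z_\sigma^L$ and $z_\sigma^R$ be general points of the line $\xi = \mu_\sigma$.

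Now let $\rho$ be a rule $a\sigma \leftrightarrow \tau b$. Translate the coordinates so that the line $a_Lb_R$ meets $\Pi$ at the origin, and let $\mu, \mu' \neq 0$ be the new values of $\mu_\sigma, \mu_\tau$. With three new general parameters $\alpha, \beta, \gamma$, set
\[ z_\rho^1 = (\mu, \mu\beta/\alpha), \quad z_\rho^2 = (\alpha, \mu\beta/\alpha), \quad z_\rho^3 = (\alpha,\beta), \quad z_\rho^4 = (\mu', \alpha+\beta-\mu'), \quad z_\rho^5 = (\alpha,\gamma). \]
The points $z_\rho^1$ and $z_\rho^3$ are collinear with the origin. So the lines $a_Lz_\rho^1$ and $b_Rz_\rho^3$ are coplanar, and we let $c_\rho$ be their intersection. As the parameters of $\rho$ vary, its five pins move, and $c_\rho$ sweeps out a dense subset of the plane spanned by $a_L$ and the line $\xi = \mu$. This plane does not contain $\lambda$. No other point depends on these parameters.

The formulas show that the pins are distinct, and that two pins are collinear with a hub exactly when they lie in a common block of that hub.

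We claim that the line through two letters misses $\lambda$, and that it contains no further letter or pin unless it is one of the lines $\{z_\rho^1,a_L,c_\rho\}$ and $\{z_\rho^3,b_R,c_\rho\}$, which contain no fourth one. For two tape letters, this follows from their generality and the motions just described. Consider $c_\rho$ and another letter $y$. Varying the parameters of $\rho$ shows that the line $c_\rho y$ misses $\lambda$ and contains no third letter or pin, other than possibly a pin of $\rho$. If $y = a_L$ or $y = b_R$, the line meets $\Pi$ only in $z_\rho^1$ or $z_\rho^3$. Otherwise $y$ can be moved in a plane while $c_\rho$ and the pins of $\rho$ stay fixed, so the line contains none of these pins. This proves the claim.

It follows that the sets \ref{L1}--\ref{L3} are flats of rank two among the points chosen so far, and that the lines \ref{L1} and \ref{L2} are skew to $\lambda$. So for $F \in \cF'$, the spans of $F \cup d$ for two different points $d \in \lambda$ meet only in the span of $F$. Hence the lemma holds if we take $d$ to be a general point of $\lambda$ and then $e$ to be a general point of $\PP^3$. Suitable rational values of all the parameters can be found by searching.
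\end{proof}

\subsection{Linear Equations}

Let $\UU1$ be the graph algebra generated by the letters with relations $[a_L,b_R]$ for all $a,b \in \Sigma$. Let $\UU0$ be the subalgebra generated by the tape letters. For a pin or hub $x$, let $K_x$ be the span of the sums $s_B$ over the blocks $B$ of $x$.

Given an algebra $U \supseteq \UU1$, a \term{solution} over $U$ is a family of elements $g_v \in U$, indexed by the variables, such that
\begin{gather}
g_\sigma \in UK_{z_\sigma^L} \cap UK_{z_\sigma^R}, \label{eq:state} \\
g_\sigma - g_\rho \in UK_{z_\rho^1}, \qquad g_\rho - g_\tau \in UK_{z_\rho^3}, \qquad g_\rho \in UK_{z_\rho^5}. \label{eq:rule}
\end{gather}
Here \eqref{eq:state} is required for each state $\sigma$, and \eqref{eq:rule} for each rule $\rho \colon a\sigma \leftrightarrow \tau b$.

\begin{lemma} \label{lem:equations}
Let $\cS$ be a rewriting system.
\begin{enumerate}[label = \textnormal{(\alph*)}]
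\item If $\cS$ has a trap, there is a homogeneous solution over $\UU1$ in which the elements $g_\sigma$ indexed by states lie in $\UU0$ and are not all zero.
\item If $\cS$ has no trap and $U$ is a free right $\UU1$-module, every solution over $U$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be free over $\UU1$. The last condition in \eqref{eq:rule} says that $g_\rho = -f_\rho c_\rho$ for some $f_\rho$. The letter $c_\rho$ and the letters $x_L$ are left linearly independent over $U$, and so are $c_\rho$ and the letters $x_R$. Hence the other two conditions become
\begin{equation} \label{eq:shift}
g_\sigma \in f_\rho a_L + \sum_{x \neq a} Ux_L, \qquad g_\tau \in f_\rho b_R + \sum_{x \neq b} Ux_R.
\end{equation}
In particular, a solution is zero as soon as it is zero at all states. Conditions \eqref{eq:state} and \eqref{eq:shift} involve only tape letters, and $U$ is a free right $\UU0$-module. By taking coordinates in a basis, we may therefore assume that all $g_\sigma$ and $f_\rho$ lie in $\UU0$.

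The algebra $\UU0$ has the basis $u_L\bar{v}_R$ for $u,v \in \Sigma^*$, where $\bar{v}$ is the reverse of $v$. Write
\[ g_\sigma = \sum_{u,v} (-1)^{\binom{|v|}{2}} \chi(u\sigma v)\, u_L\bar{v}_R \]
for a finitely supported function $\chi$ on positions. Condition \eqref{eq:state} says that $\chi$ vanishes on bad positions. Since
\[ u_L\bar{v}_R \cdot a_L = (-1)^{|v|}(ua)_L\bar{v}_R \qquad \text{and} \qquad u_L\bar{v}_R \cdot b_R = u_L(\overline{bv})_R, \]
an element $f_\rho$ satisfying \eqref{eq:shift} exists if and only if $\chi(ua\sigma v) = \chi(u\tau bv)$ for all $u$ and $v$. So the possible functions $\chi$ are exactly the linear combinations of indicator functions of traps. Both parts follow.
\end{proof}

\section{Graded M\"obius Algebras of Rewriting Systems} \label{sec:proof}

\noindent We keep the notation of the previous section. The remaining step in the proof of Theorem \ref{thm:A} is the following.

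\begin{thm} \label{thm:core}
The algebra $\GMA{\cF}$ is Koszul if and only if $\cS$ has no trap.
\end{thm}

The two directions are proved separately. A line $x \cup B$ gives the relation $[s_B,x] + r_B$ in the quadratic dual. When there is no trap, we degenerate the terms $r_B$ away. When there is a trap, we construct a syzygy to which they contribute nothing. We begin with a lemma on the degenerate relations.

\begin{lemma} \label{lem:adjoin}
Let $U$ be a graded algebra generated in degree one, and let $J$ and $K_z$ be subspaces of $U_1$, with $z$ ranging over a finite set. Let $U'$ be obtained from $U$ by freely adjoining the generators $z$ subject to $z\kappa + \kappa z = 0$ for $\kappa \in K_z$. Suppose that each $z$ satisfies one of the following:
\begin{enumerate}[label = \textnormal{(\roman*)}]
\item $K_z \subseteq J$;
\item some graded algebra map $U \to T(K_z)$ is the identity on $K_z$ and is zero on $J$.
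\end{enumerate}
If $g_z \in U'$ and $\sum_z g_zz \in U'J$, then $g_z \in U'(K_z \cap J)$ for every $z$.
\end{lemma}

\begin{proof}
The new relations are linear in the new generators, so $U'$ is the tensor algebra over $U$ of the bimodule that they present. Consequently,
\[ U' = U \oplus \bigoplus_z U'zU, \]
where $U'zU$ is the quotient of $U' \otimes_\kk U$ by the span of the elements $g\kappa \otimes u + g \otimes \kappa u$ with $\kappa \in K_z$.

Fix $z$. In case (i), let $\pi \colon U \to \kk$ be the augmentation. In case (ii), let $\pi \colon U \to U$ be the given map followed by the algebra map $T(K_z) \to U$ with $\kappa \mapsto -\kappa$. In both cases, $gzu \mapsto g\pi(u)$ is a well-defined linear map $U'zU \to U'/U'(K_z \cap J)$. Extend it by zero on the other summands. The extension kills $U'J$ and sends $\sum_z g_zz$ to the class of $g_z$.
\end{proof}

\begin{prop} \label{prop:koszul}
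If $\cS$ has no trap, then $\GMA{\cF}$ is Koszul.
\end{prop}

\begin{proof}
Give weight $0$ to $e$ and the letters, weight $1$ to the pins, weight $2$ to the hubs, and weight $3$ to $d$. Let $w(F)$ be the largest total weight of a basis of $F$. This is a weight on $\GMA{\cF}$, and we show that $\gr_w \GMA{\cF}$ is Koszul.

Let $\CC1 \subseteq \cdots \subseteq \CC5 = \gr_w \GMA{\cF}$ be the subalgebras obtained by starting with the letters and adjoining in turn the pins, the hubs, $d$, and $e$. In $\CC5$, the product of two elements of a block is zero, and so is the product of two hubs. Reading off the remaining products from the list of flats gives
\begin{align*}
\CC2 &= \CC1 \ltimes \textstyle\bigoplus_z N_z(-1), & \CC3 &= \CC2 \ltimes \textstyle\bigoplus_p N_p(-1), \\
\CC4 &= \CC3 \ltimes N_d(-1), & \CC5 &= \CC4 \ltimes \CC3(-1).
\end{align*}
For a pin or hub $x$, the cyclic module $N_x$ is spanned by its generator and one element of degree one for each block of $x$. A point sends the generator to the block containing that point, or to zero if there is no such block. The module $N_d$ is $\CC2 \oplus \kk(-1)$, where the second summand corresponds to $\ell$. Each hub sends $1 \in \CC2$ to the same generator of that summand.

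Let $\UU{i}$ be the quadratic dual of $\CC{i}$; for $i = 1$ this agrees with the earlier notation. The algebras $\UU2$ and $\UU3$ are obtained from their predecessors as in Lemma \ref{lem:adjoin}, using the spaces $K_z$ and $K_p$. The inclusions $\UU1 \subseteq \UU2 \subseteq \UU3$ are split by killing the new generators, so each of these algebras is a free right module over the previous one. By \ref{K:complex}, once $\CC{i}$ is known to be Koszul, the $\CC{i}$-module $N_x$ of a pin or hub is linear if and only if the block sums of $x$ are left linearly independent over $\UU{i}$.

{\sc Step 1:} \emph{$\CC2$ is Koszul.} The algebra $\CC1$ is defined by quadratic monomials, so it is Koszul by \ref{K:monomial}. The blocks of a pin are disjoint and their letters are pairwise nonadjacent in $\UU1$. So each $N_z$ is linear, and \ref{K:trivial} applies.

{\sc Step 2:} \emph{$\CC3$ is Koszul.} For a hub $p$, let $J_p$ be the span of the letters that occur in its blocks. Thus $J_{p_0} = 0$.

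We check that Lemma \ref{lem:adjoin} applies to $\UU1 \subseteq \UU2$ with $J = J_p$. For a pin $z$, choose one letter from each block, taking a tape letter when possible. Sending each chosen letter to the sum of its block and all other letters to zero defines an algebra map $\UU1 \to T(K_z)$ that is the identity on $K_z$. By the table of blocks, this map kills $J_p$ unless $K_z \subseteq J_p$.

Suppose that $\sum_B f_Bs_B = 0$, where $B$ runs over the blocks of $p$ and $f_B \in \UU2$. Each block made of pins contains a pin $z$ with $K_z \cap J_p = 0$, so its coefficient is zero by the lemma. The remaining blocks are pairwise nonadjacent letters, so their coefficients are zero as well. Hence $N_p$ is linear, and \ref{K:trivial} applies.

{\sc Step 3:} \emph{$\bigcap_p \UU2K_p = 0$.} Let $g$ lie in this intersection. Since $g \in \UU2K_{p_0}$, we can write $g = \sum_z g_{\nu(z)}z$ for some family $(g_v)$ in $\UU2$. Since $g \in \UU2K_{p_L}$, we have
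\[ \sum_z (g_{\nu(z)} - f_z)z \in \UU2J_{p_L}, \]
where $f_z$ is constant on each block of $p_L$ and is zero for the pins in no such block. Apply Lemma \ref{lem:adjoin}. At $z_\sigma^L$ and $z_\rho^5$, it gives $g_\sigma \in \UU2K_{z_\sigma^L}$ and $g_\rho \in \UU2K_{z_\rho^5}$. For a rule $\rho \colon a\sigma \leftrightarrow \tau b$, it gives $f_{z_\rho^2} = g_\rho$ at $z_\rho^2$, and then $g_\sigma - g_\rho \in \UU2K_{z_\rho^1}$ at $z_\rho^1$. The hub $p_R$ gives the remaining conditions in \eqref{eq:state} and \eqref{eq:rule} in the same way. So $(g_v)$ is a solution over $\UU2$, and $g = 0$ by Lemma \ref{lem:equations}(b).

{\sc Step 4:} \emph{$\CC4$ and $\CC5$ are Koszul.} Let $J$ be the span of the letters and pins. The Koszul complex of $N_d$ has the subcomplex $\UU3 \otimes (\CC2)^*$. This is obtained from the Koszul complex of $\CC2$ by a free extension of scalars, so it resolves $\UU3/\UU3J$. The quotient is one copy of $\UU3$, in position one. So $N_d$ is linear if and only if the map
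\[ \UU3 \to \UU3/\UU3J, \qquad u \mapsto u(p_0 + p_L + p_R), \]
is injective. By case (i) of Lemma \ref{lem:adjoin}, its kernel lies in $\bigcap_p \UU3K_p$. This intersection is zero by Step 3, because $\UU3$ is free over $\UU2$. Thus $\CC4$ is Koszul by \ref{K:trivial}. Finally, $\CC3$ is a retract of $\CC4$, so $\CC5$ is Koszul by \ref{K:retract} and \ref{K:trivial}.
\end{proof}

The point $e$ is needed only for the converse. It is suggested by the triangle attached to a broken trampoline in \cite[Lemma 5.4]{LMMP}, which tests whether an ideal has a linear resolution.

\begin{prop} \label{prop:notkoszul}
If $\cS$ has a trap, then $\GMA{\cF}$ is not Koszul.
\end{prop}

\begin{proof}
Let $T$ be the free associative algebra on $X$, and let $\mathfrak{f} \subseteq T$ be the free Lie superalgebra on $X$. Let $\mathfrak{g}$ be the quotient of $\mathfrak{f}$ by the relations $r_L$ for all lines $L \in \cF$ \emph{other than} $\ell$. We write $u \cdot \omega$ for the adjoint action of $u \in T$ on $\mathfrak{f}$ or $\mathfrak{g}$. The action of the letters on $\mathfrak{g}$ factors through $\UU1$.

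Take a solution $(g_v)$ as in Lemma \ref{lem:equations}(a), lift it to homogeneous polynomials in the letters, and set $g = \sum_z g_{\nu(z)}z \in T$. We claim that
\begin{equation} \label{eq:syzygy}
(eg) \cdot r_\ell = 0 \quad \text{in } \mathfrak{g}.
\end{equation}

Let $\mathfrak{a} \subseteq \mathfrak{g}$ be the subalgebra generated by the letters and pins, and let $p$ be a hub. By \eqref{eq:state} and \eqref{eq:rule}, the element $g$ is a left $\UU1$-linear combination of terms of two kinds:
\begin{enumerate}[label = (\arabic*)]
\item $s_B$, where $B$ is a block of $p$ made of pins;
\item $s_Bz$, where $B$ is a block of a pin $z$ and each letter of $B$ is by itself a block of $p$.
\end{enumerate}
For example, when $p = p_L$ we write $g_\sigma z_\rho^1 + g_\rho z_\rho^2 = g_\rho(z_\rho^1 + z_\rho^2) + (g_\sigma - g_\rho)z_\rho^1$.

For a term of the first kind, the line $p \cup B$ gives $s_B \cdot p = -r_B \in \mathfrak{a}$. For a term of the second kind, $[x,p] = 0$ for each $x \in B$, and the line $z \cup B$ gives
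\[ (s_Bz) \cdot p = [[s_B,z],p] - [z,[s_B,p]] = -[r_B,p] = 0. \]
Hence $g \cdot p \in \mathfrak{a}$. Every letter and pin forms a two-point line with $d$, so $[d,\mathfrak{a}] = 0$ and
\[ g \cdot [d,p] = \pm[d,\, g \cdot p] = 0. \]
It follows that $g \cdot r_\ell = g \cdot r_{\{p_0,p_L,p_R\}}$. This element lies in the subalgebra generated by the letters, pins, and hubs, each of which forms a two-point line with $e$. This proves \eqref{eq:syzygy}.

Consequently, there are elements $u_L \in T$ with $u_\ell = eg$ and $\sum_L u_L \cdot r_L = 0$ in $\mathfrak{f}$, where $L$ runs over all lines of $\cF$. Put $A = \GMA{\cF}$, let $U$ be its quadratic dual, and consider the map
\[ D \colon T_+ = T \otimes A_1^* \longrightarrow U \otimes A_1^*. \]
If $\omega \in \mathfrak{f}$ is homogeneous and vanishes in $U$, then $D([x,\omega]) = D(x\omega \pm \omega x) = xD(\omega)$ for each $x \in X$. Therefore $\sum_L u_LD(r_L) = 0$. Since $D(r_L)$ is the image of $1 \otimes y_L^*$ in the Koszul complex of $A$, the element
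\[ \sum_L u_L \otimes y_L^* \in U \otimes A_2^* \]
is a cycle.

No flat of rank three in $\cF$ contains $\ell$, so the coefficient of $y_\ell^*$ in any boundary is zero. By \ref{K:complex}, it remains to see that $eg \neq 0$ in $U$. Choose a state $\sigma$ with $g_\sigma \neq 0$, and set all generators to zero except $e$, $z_\sigma^L$, and the tape letters. Each $r_L$ becomes zero or a single bracket, so the quotient of $U$ is a graph algebra containing $\UU0$. The image of $eg$ in it is $eg_\sigma z_\sigma^L$, which is nonzero.
\end{proof}

Propositions \ref{prop:koszul} and \ref{prop:notkoszul} together prove Theorem \ref{thm:core}.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Given a rewriting system $\cS$, compute the configuration of Lemma \ref{lem:realize} and represent it by an integer matrix. Choose a prime $q \geq q_0(r,|\cF|)$ that divides no nonzero minor of this matrix. Reduction modulo $q$ embeds $X$ in $\PP^3(\FF_q) \subseteq \PP^{r-1}(\FF_q)$ without changing its matroid. The members of $\cF$ have rank at most three, so Theorem \ref{thm:completion} gives an explicit matroid $M \subseteq \PP^{r-1}(\FF_q)$ of rank $r$. By Theorems \ref{thm:completion} and \ref{thm:core}, $\GMA{M}$ is Koszul if and only if $\cS$ has no trap. The latter is undecidable by Proposition \ref{prop:traps}.
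\end{proof}

\section{Linearity for uncomputably many steps} \label{sec:open}

\noindent It is suggested in \cite[Section 6]{LMMP} that graded M\"obius algebras may behave even more wildly than the examples of Roos. The candidates there are the trampolines, whose ranks grow with the number of linear steps. The next result shows that much more happens already in rank four.

\begin{cor} \label{cor:steps}
Among simple matroids of rank four that are representable over finite fields:
\begin{enumerate}[label = \textnormal{(\alph*)}]
\item For every computable function $f$, there are an $n$ and a matroid $M$ on $n$ elements such that the resolution of $\kk$ over $\GMA{M}$ is linear for $f(n)$ steps, but $\GMA{M}$ is not Koszul.
\item The matroids $M$ for which $\GMA{M}$ is Koszul cannot be listed by an algorithm.
\item There is a matroid $M$ such that $\GMA{M}$ is Koszul, but its defining ideal has no quadratic Gr\"obner basis after any linear change of coordinates.
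\end{enumerate}
\end{cor}

\begin{proof}
The Betti numbers of $\kk$ over $\GMA{M}$ are the same as over $\QQ$, and any finite number of steps of the resolution can be computed. If (a) failed for some $f$, then computing $f(n)$ steps would decide the Koszul property, contrary to Theorem \ref{thm:A}. If (b) failed, we could decide it by running the list and computing the resolution in parallel.

For (c), a quadratic initial ideal can be obtained from an integer weight vector, and the coordinate changes that produce it form a constructible set defined over $\QQ$. So if a quadratic Gr\"obner basis exists over $\kk$, then one exists over a number field, and it can be found by searching. The matroids admitting one can therefore be listed. They all have Koszul algebras, so (c) follows from (b).
\end{proof}

More generally, part (b) shows that any sufficient condition for the Koszul property that is witnessed by a finite, checkable certificate must miss some Koszul graded M\"obius algebra.

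The proof of Proposition \ref{prop:angles} uses positivity, so it needs characteristic zero. Theorem \ref{thm:completion} produces matroids that are dense in a finite projective space, and the order ideal $\cF$ contains planes, which forces the rank to be at least four. We do not know whether these restrictions are necessary.

\begin{prob}
Is the Koszul property of $\GMA{M}$ decidable in any of the following cases?
\begin{enumerate}[label = \textnormal{(\alph*)}]
\item $M$ has rank three.
\item $M$ is representable over $\mathbb{C}$, or over a fixed finite field.
\item The coefficient field has positive characteristic.
\end{enumerate}
\end{prob}

\begin{prob}
Does Theorem \ref{thm:A} hold for Orlik--Solomon algebras?
\end{prob}

\begin{thebibliography}{99}

\bibitem{Anick} D. J. Anick, \emph{Diophantine equations, Hilbert series, and undecidable spaces}, Ann. of Math. (2) \textbf{122} (1985), 87--112.

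\bibitem{BF} J. Backelin and R. Fr\"oberg, \emph{Koszul algebras, Veronese subrings and rings with linear resolutions}, Rev. Roumaine Math. Pures Appl. \textbf{30} (1985), 85--97.

\bibitem{Berstel} J. Berstel, \emph{Transductions and Context-Free Languages}, Teubner, 1979.

\bibitem{BHMPW} T. Braden, J. Huh, J. P. Matherne, N. Proudfoot, and B. Wang, \emph{Singular Hodge theory for combinatorial geometries}, arXiv:2010.06088.

\bibitem{DJ} J. Dymara and T. Januszkiewicz, \emph{Cohomology of buildings and their automorphism groups}, Invent. Math. \textbf{150} (2002), 579--627.

\bibitem{FMSV} L. Ferroni, J. P. Matherne, M. Stevens, and L. Vecchi, \emph{Hilbert--Poincar\'e series of matroid Chow rings and intersection cohomology}, arXiv:2212.03190.

\bibitem{FR} P. C. Fischer and A. L. Rosenberg, \emph{Multitape one-way nonwriting automata}, J. Comput. System Sci. \textbf{2} (1968), 88--101.

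\bibitem{Fouli} L. Fouli, S. Grate, S. Kara, A. LaClair, J. McCullough, V. Nguyen, A. Sobieska, and P. Udanshive, \emph{Graded Betti numbers of graded M\"obius algebras of uniform matroids}, arXiv:2609.03827.

\bibitem{Froberg} R. Fr\"oberg, \emph{Determination of a class of Poincar\'e series}, Math. Scand. \textbf{37} (1975), 29--39.

\bibitem{Garland} H. Garland, \emph{$p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups}, Ann. of Math. (2) \textbf{97} (1973), 375--423.

\bibitem{Gulliksen} T. H. Gulliksen, \emph{Massey operations and the Poincar\'e series of certain local rings}, J. Algebra \textbf{22} (1972), 223--232.

\bibitem{Herzog} J. Herzog, \emph{Algebra retracts and Poincar\'e-series}, Manuscripta Math. \textbf{21} (1977), 307--314.

\bibitem{HW} J. Huh and B. Wang, \emph{Enumeration of points, lines, planes, etc.}, Acta Math. \textbf{218} (2017), 297--317.

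\bibitem{Kassabov} M. Kassabov, \emph{Subspace arrangements and property T}, Groups Geom. Dyn. \textbf{5} (2011), 445--477.

\bibitem{LMMP} A. LaClair, M. Mastroeni, J. McCullough, and I. Peeva, \emph{Koszul graded M\"obius algebras and strongly chordal graphs}, arXiv:2412.18499.

\bibitem{LLM} T. Le, C. Lowen, and J. McCullough, \emph{Koszul Orlik--Solomon algebras from non-supersolvable arrangements}, arXiv:2609.03836.

\bibitem{LR} C. L\"ofwall and J.-E. Roos, \emph{Cohomologie des alg\`ebres de Lie gradu\'ees et s\'eries de Poincar\'e--Betti non rationnelles}, C. R. Acad. Sci. Paris S\'er. A \textbf{290} (1980), 733--736.

\bibitem{MM} M. Mastroeni and J. McCullough, \emph{Chow rings of matroids are Koszul}, arXiv:2111.00393.

\bibitem{Nachtergaele} B. Nachtergaele, \emph{The spectral gap for some spin chains with discrete symmetry breaking}, Comm. Math. Phys. \textbf{175} (1996), 565--606.

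\bibitem{Oxley} J. Oxley, \emph{Matroid Theory}, 2nd ed., Oxford University Press, 2011.

\bibitem{PP} A. Polishchuk and L. Positselski, \emph{Quadratic Algebras}, University Lecture Series 37, American Mathematical Society, 2005.

\bibitem{Post} E. L. Post, \emph{Recursive unsolvability of a problem of Thue}, J. Symbolic Logic \textbf{12} (1947), 1--11.

\bibitem{Priddy} S. B. Priddy, \emph{Koszul resolutions}, Trans. Amer. Math. Soc. \textbf{152} (1970), 39--60.

\bibitem{Roos} J.-E. Roos, \emph{Commutative non-Koszul algebras having a linear resolution of arbitrarily high order. Applications to torsion in loop space homology}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{316} (1993), 1123--1128.

\end{thebibliography}

\end{document}
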